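# Exact asymptotics of component-wise extrema of Gaussian fields and of correlated fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $X_1,\dots,X_d$ be jointly Gaussian fields on compact sets. We prove that
$$\mathbb P\{\text{for every } i \text{ there is } t \text{ with } X_i(t)>b_i(u,t)\}\sim \mathcal C\,u^{\kappa}(\ln u)^m e^{-G(u)},\qquad u\to\infty,$$
if the covariances and barriers are built from analytic functions and real powers, and the fields satisfy a Hölder bound and a matching non-degeneracy condition. Nothing is assumed about the optimal points, and no local expansion of the covariance is required. In particular, the component-wise ruin probability of $d$ correlated fractional Brownian motions has this form for every $d$, every Hurst index $H$, every non-singular correlation matrix and all positive levels and drifts. For given $d$ and $H$ only finitely many pairs $(\kappa,m)$ occur. For $H\ne1/2$ and almost all parameters we compute the exponents and the constant.

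**Key Words:** Component-wise extrema; exact asymptotics; fractional Brownian motion; Gaussian random field; o-minimal structure; Pickands–Piterbarg constants.

**AMS Classification:** Primary 60G15; secondary 60G22, 60G70, 03C64

## 1. Introduction

The ruin of every line of an insurance portfolio and the overflow of several parallel buffers are both events about a vector of suprema, whose components may peak at different times. The basic Gaussian model with memory is a fractional Brownian motion $(X_1,\dots,X_d)$ with Hurst index $H\in(0,1)$ and positive definite correlation matrix $(\rho_{ij})$:
$$\mathbb E\{X_i(s)X_j(t)\}=\tfrac12\rho_{ij}\big(|s|^{2H}+|t|^{2H}-|s-t|^{2H}\big).$$
For $a_i,\mu_i>0$ we study
$$\pi(u)=\mathbb P\Big\{\sup_{t\ge0}\big(X_i(t)-\mu_it\big)>a_iu,\ i=1,\dots,d\Big\},\qquad u\to\infty. \tag{1.1}$$
We treat it as a special case of
$$P(u)=\mathbb P\Big\{\max_{t\in T_i}\big(X_i(t)-b_i(u,t)\big)>0,\ i=1,\dots,d\Big\}, \tag{1.2}$$
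where the $X_i$ are general jointly Gaussian fields on compact sets $T_i$.

The exact asymptotics of (1.1) for $d=1$ is due to Hüsler and Piterbarg [14]. Dębicki, Ji and Rolski [8], whose paper is our starting point, considered $d=2$ and $H=1/2$. They found that the prefactor switches between a constant and a multiple of $u^{-1/2}$ as the correlation varies, and they left one critical correlation open. The finite-horizon Brownian problem with $d=2$ was studied in [5], and other bivariate models in [13, 21]. Simultaneous ruin, where all components must be large at the same time, was analysed in [4] for Brownian motion and in [7] for fractional Brownian motion. We know of no exact asymptotics for (1.1) with $H\neq1/2$ and dependent components, even for $d=2$.

On the logarithmic scale such probabilities are governed by a quadratic programme, minimized in turn over the $d$ times; see [9]. The available theorems on exact asymptotics, scalar [16, 19] or vector-valued [6, 15], require a description of the minimizers and of the covariance near them. For (1.1) no such description is available in general. The outer problem is non-convex, its minima may be degenerate, optimal times may coincide, and a component may be on the verge of becoming irrelevant.

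We show that the form of the asymptotics can be determined without solving this problem (Theorems 2.1 and 2.3). First, $P(u)$ is written exactly as an integral of local probabilities, indexed by the positions of the maxima and by the regression coefficients of the sample at these positions. Next, optimality alone is shown to make the family of local problems compact. Finally, o-minimal geometry rules out oscillation and evaluates the integral. Theorem 2.4 then gives an explicit formula for almost all parameters.

The replacement of double sums by a change of measure and an exact averaging identity is in the spirit of Siegmund and Yakir [20] and Dieker and Yakir [10]. Power-logarithmic behaviour of integrals is known for subanalytic functions [3] and for their real powers [2]. We need it for a larger class, and deduce it from the preparation theorem of van den Dries and Speissegger [12].

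Section 2 states the results and Section 3 treats the minimization problem. Sections 4 and 5 contain the proofs of the theorems. The lemmas are proved in the Appendix.

We finish with notation. Vectors indexed by the components are bold, and inequalities and products between them are taken entry by entry. The positive constants $c,C$ may change from line to line. We write $f\asymp h$ if $f/h$ stays between two positive constants for large $u$.

A set or function is called *tame* if it is definable in the real field with restricted analytic functions and all real powers $x\mapsto x^r$, $x>0$. Anything obtained from these functions by finitely many algebraic operations, compositions, case distinctions, suprema and infima is tame. This structure is o-minimal and polynomially bounded [18]. We use the following facts; see [11] for (T1) and (T2).

* **(T1)** Tame sets have finite cell decompositions, and a point can be chosen tamely from each member of a tame family of non-empty sets. The dimension of a tame set is at most the dimension of its image under a tame map plus the largest dimension of a fibre, and at least the dimension of that image. The boundary of a tame subset of $\mathbb R^N$ has dimension less than $N$, and a tame function on $\mathbb R^N$ is $C^2$ off a closed tame set of dimension less than $N$. Such sets are null and nowhere dense.
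* **(T2)** A tame function of $u$ is eventually zero or asymptotic to $cu^r$, with $c\ne0$ and $r\in\mathbb R$.
* **(T3)** ([12, Theorem 2.1]) Let $f_1,\dots,f_l$ be tame functions of $(z,y)\in\mathbb R^p\times\mathbb R$ and let $\varepsilon>0$. Then $\mathbb R^{p+1}$ is covered by finitely many tame sets, on each of which $f_j=c_j(z)|y-\vartheta(z)|^{r_j}U_j(z,y)$ for all $j$. Here $c_j$ and $\vartheta$ are tame, $y\ne\vartheta(z)$, $r_j\in\mathbb R$ and $|U_j-1|<\varepsilon$.

## 2. Main results

Let $T_i\subset\mathbb R^{n_i}$ be non-empty compact sets, $T=\prod_iT_i$ and $n=\sum_in_i$. Let $X_i(t)$, $t\in T_i$, be centred, continuous and jointly Gaussian. For $\boldsymbol t\in T$ put $\boldsymbol X(\boldsymbol t)=(X_i(t_i))_i$ and $\boldsymbol b_u(\boldsymbol t)=(b_i(u,t_i))_i$, and let $\Sigma(\boldsymbol t)$ be the covariance matrix of $\boldsymbol X(\boldsymbol t)$.

Given exponents $H_{ik}\in(0,1]$, define for $x\in\mathbb R^{n_i}$ and $\eta>0$
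$$|x|_i=\max_k|x_k|^{H_{ik}},\qquad \eta\circ x=(\eta^{1/H_{ik}}x_k)_k,\qquad D_i=\sum_k1/H_{ik}.$$
Thus $|\eta\circ x|_i=\eta|x|_i$. We assume the following.

* **(A1)** The sets $T_i$, the functions $\operatorname{Cov}(X_i(s),X_j(t))$ and the barriers $b_i:[1,\infty)\times T_i\to\mathbb R$ are tame, and each $b_i(u,\cdot)$ is continuous.
* **(A2)** $\operatorname{Var}(X_i(s)-X_i(t))\le C|s-t|_i^2$ for $s,t\in T_i$.
* **(A3)** For $\boldsymbol t\in T$ the matrix $\Sigma(\boldsymbol t)$ is non-singular, and $\operatorname{Var}(X_i(s)\mid\boldsymbol X(\boldsymbol t))\ge c|s-t_i|_i^2$ for $s\in T_i$.

By compactness, $\Sigma(\boldsymbol t)$ is then uniformly positive definite. Put
$$g_u(\boldsymbol t)=\min_{\boldsymbol x\ge\boldsymbol b_u(\boldsymbol t)}\tfrac12\boldsymbol x^\top\Sigma(\boldsymbol t)^{-1}\boldsymbol x=\max_{\boldsymbol\lambda\ge\boldsymbol 0}\Big(\boldsymbol\lambda^\top\boldsymbol b_u(\boldsymbol t)-\tfrac12\boldsymbol\lambda^\top\Sigma(\boldsymbol t)\boldsymbol\lambda\Big),\qquad G(u)=\min_Tg_u, \tag{2.1}$$
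and let $\boldsymbol\lambda_u(\boldsymbol t)$ be the unique maximizer.

For $y=(\boldsymbol\ell,\boldsymbol s)\in\mathbb R^d\times\mathbb R^n$ write $\eta_i=1+|\ell_i|$, and define
$$W(y)=\{\boldsymbol t\in T:\ \eta_i|t_i-s_i|_i\le1\text{ for all }i\},$$
$$e_u(y)=\min_{\boldsymbol t\in W(y)}\Big(g_u(\boldsymbol t)-G(u)+|\boldsymbol\ell-\boldsymbol\lambda_u(\boldsymbol t)|^2\Big),$$
with $\min\emptyset=\infty$. The prefactor is determined by the weighted volume
$$J(u,K)=\int_{\{e_u\le K\}}\prod_i\eta_i^{D_i-1}\,dy .$$

**Theorem 2.1.** *Assume (A1)–(A3). There are $\mathcal C\in(0,\infty)$, $\kappa\in\mathbb R$ and an integer $m\ge0$ such that*
$$P(u)\sim\mathcal C\,u^\kappa(\ln u)^m\,e^{-G(u)},\qquad u\to\infty .$$
*For every sufficiently large $K$ we have $J(u,K)\asymp u^\kappa(\ln u)^m$. If the data in (A1) depend tamely on a finite-dimensional parameter, and each model satisfies (A1)–(A3) with the same $H_{ik}$, then $(\kappa,m)$ takes only finitely many values.*

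**Remarks 2.2.** (a) The minimizers of $g_u$ may form a set of any dimension, with singularities, and the fields need not be locally stationary. To our knowledge the theorem is new in this generality even for $d=1$. The proof gives $\mathcal C$ as a limit, and not in closed form.

(b) Logarithms do occur. Take $d=1$, $T=[0,1]^2$, the stationary correlation $e^{-|t_1|-|t_2|}$ and the barrier $u(1+t_1^2t_2^2)$. Then $D_1=4$ and $J(u,K)\asymp u^3\operatorname{Leb}\{t\in T:t_1t_2\le1/u\}\asymp u^2\ln u$.

We return to fractional Brownian motion. Let $g$ and $\boldsymbol\lambda$ be the functions given by (2.1) for the barrier $\boldsymbol b(\boldsymbol t)=\boldsymbol a+\boldsymbol\mu\boldsymbol t$ on $(0,\infty)^d$. Put $\gamma=\min g$ and $v=u^{1-H}$.

**Theorem 2.3.** *For all $d\ge1$, $H\in(0,1)$, positive definite $(\rho_{ij})$ and $\boldsymbol a,\boldsymbol\mu>\boldsymbol 0$,*
$$\pi(u)\sim\mathcal C\,u^\kappa(\ln u)^m\exp\big(-\gamma u^{2-2H}\big),$$
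*with $\mathcal C\in(0,\infty)$ and with $(\kappa,m)$ in a finite set that depends only on $d$ and $H$. The same holds for suprema over $[0,1]$ and any $\boldsymbol\mu\in\mathbb R^d$, if $\gamma u^{2-2H}$ is replaced by the minimum over $(0,1]^d$ of $g_u$ for the barrier $\boldsymbol au+\boldsymbol\mu\boldsymbol t$.*

The explicit formula needs some more notation. For a minimizer $\boldsymbol t^*$ of $g$, put $\boldsymbol\lambda^*=\boldsymbol\lambda(\boldsymbol t^*)$ and $I=\{i:\lambda^*_i>0\}$. For $i,j\in I$ write $i\sim j$ if $t_i^*=t_j^*$. We call the equivalence classes $B$ *clusters*, and denote their number by $q$ and their times by $\theta^*=(\theta^*_B)$. Let
$$\Delta(\boldsymbol t)=\sum_{i<j,\ i\sim j}|t_i-t_j|^{2H}.$$
We call $(\boldsymbol a,\boldsymbol\mu)$ *regular* if some minimizer $\boldsymbol t^*$ satisfies:

* **(R1)** $(\Sigma(\boldsymbol t^*)\boldsymbol\lambda^*)_j>a_j+\mu_jt_j^*$ for $j\notin I$;
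* **(R2)** on each compact subset of $(0,\infty)^d$, $\ g(\boldsymbol t)-\gamma\ge c\big(|\boldsymbol t_I-\boldsymbol t_I^*|^2+\Delta(\boldsymbol t)\big)$ for some $c>0$.

Let $\Sigma_I$ be the principal submatrix of $\Sigma$ indexed by $I$, and put $g_I=\frac12\boldsymbol b_I^\top\Sigma_I^{-1}\boldsymbol b_I$. Let $\hat g(\theta)$ be the value of $g_I$ when $t_i=\theta_B$ for all $i\in B$ and all $B$. This function is smooth near $\theta^*$, and we denote its Hessian there by $A$.

Finally, extend the fractional Brownian motion to negative times and put, for $i\in B$,
$$V_i(\sigma)=\lambda_i^*X_i(\sigma)-\tfrac12\lambda_i^*|\sigma|^{2H}\sum_{j\in B}\rho_{ij}\lambda_j^*,\qquad\sigma\in\mathbb R .$$
With $\sigma_B$ the point of maximum of $V_{\min B}$, define the Pickands–Piterbarg type constant
$$\mathcal H_B=\mathbb E\Big\{(1-|\sigma_B|)^+\exp\Big(\sum_{i\in B}\max V_i\Big)\Big\}.$$

**Theorem 2.4.** *Let $H\ne1/2$ and let $(\rho_{ij})$ be positive definite. If $(\boldsymbol a,\boldsymbol\mu)$ is regular, then $\mathcal H_B\in(0,\infty)$ and*
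$$\pi(u)\sim\frac{(2\pi)^{(q-|I|)/2}\prod_B\mathcal H_B}{\sqrt{\det A\,\det\Sigma_I(\boldsymbol t^*)}\ \prod_{i\in I}\lambda_i^*}\ v^{\,q(1/H-1)-|I|}\,e^{-\gamma v^2}.$$
*All points of an open subset of $(0,\infty)^{2d}$ of full measure are regular. For $H>1/2$ this subset can be chosen so that $q=|I|$ on it.*

**Remarks 2.5.** (a) Comparison of the case $d=1$ with [14] shows that $\mathcal H_{\{i\}}$ is $(\lambda_i^{*2}/2)^{1/(2H)}$ times the Pickands constant of index $2H$. So for $H>1/2$ and almost all parameters no new constant appears.

(b) Let $d=2$, $a_1=a_2=1$, $\mu_1=\mu_2=\mu$ and $\rho_{12}=\rho\in(0,1)$. Put $w(t)=(1+\mu t)t^{-H}$. On compact sets the correlation $\varrho$ of $X_1(t_1)$ and $X_2(t_2)$ is at most $\rho-c|t_1-t_2|^{2H}$. Moreover
$$g(\boldsymbol t)\ge\frac{(w(t_1)+w(t_2))^2}{4(1+\varrho)},$$
with equality on the diagonal. Hence these parameters are regular with $|I|=2$ and $q=1$, and the prefactor has order $v^{1/H-3}$.

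(c) Now perturb the parameters in (b). Separating the two ruin times by $\varepsilon$ costs an amount of order $\varepsilon^{2H}$ and gains at most $C\varepsilon$; see (3.4). For $H<1/2$ the tie therefore survives all small perturbations. For $H>1/2$ almost every small perturbation breaks it, and the order of the prefactor becomes $v^{2/H-4}$. At $H=1/2$ the cost and the gain have the same order. This accounts for the positive threshold of correlations above which [8] finds a tie when $\mu_1\ne\mu_2$.

## 3. Analysis of the minimization problem

When $u$ is fixed we omit it from $g_u$, $\boldsymbol\lambda_u$, $\boldsymbol b_u$ and $G(u)$. At each $\boldsymbol t$, the multiplier is characterized by
$$\boldsymbol\lambda\ge\boldsymbol 0,\qquad\Sigma\boldsymbol\lambda\ge\boldsymbol b,\qquad\boldsymbol\lambda^\top(\Sigma\boldsymbol\lambda-\boldsymbol b)=0. \tag{3.1}$$
In particular $g=\frac12\boldsymbol\lambda^\top\Sigma\boldsymbol\lambda$. Expanding the square gives, for every $\boldsymbol\Lambda\in\mathbb R^d$,
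$$\tfrac12\boldsymbol\Lambda^\top\Sigma\boldsymbol\Lambda=g+\boldsymbol\lambda^\top(\Sigma\boldsymbol\Lambda-\boldsymbol b)+\tfrac12(\boldsymbol\Lambda-\boldsymbol\lambda)^\top\Sigma(\boldsymbol\Lambda-\boldsymbol\lambda). \tag{3.2}$$

The most likely sample that reaches the barriers at $\boldsymbol t$ exceeds the $i$-th barrier by
$$m_i(p)=\operatorname{Cov}\big(X_i(p),\boldsymbol\lambda(\boldsymbol t)^\top\boldsymbol X(\boldsymbol t)\big)-b_i(p),\qquad p\in T_i .$$
The first lemma takes the place of the usual local expansions. The second is the only place where the finer geometry of tame sets is needed for Theorem 2.1. Both assume (A1)–(A3).

**Lemma 3.1.** *There are $c_1>0$ and, for each $K\ge1$, a number $L_K$, both independent of $u$, with the following property. If $g(\boldsymbol t)\le G+K$ and $\lambda_i:=\lambda_i(\boldsymbol t)\ge L_K$, then*
$$\lambda_im_i(p)\le2K-c_1\lambda_i^2|p-t_i|_i^2,\qquad p\in T_i .$$

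**Lemma 3.2.** *(i) Let $F(u,y)\ge0$ be tame, and let $F(u,\cdot)$ be bounded with bounded support for each $u$. Then $\int F(u,y)\,dy$ is eventually zero or asymptotic to $Cu^\kappa(\ln u)^m$, with $C>0$, $\kappa\in\mathbb R$ and an integer $m\geq0$. If $F$ depends tamely on a further parameter, only finitely many pairs $(\kappa,m)$ occur.*

*(ii) There are $\kappa,m,K_0,C$ such that $J(u,K)\le K^Cu^\kappa(\ln u)^m$ for all $u,K\ge K_0$, and $J(u,K)\asymp u^\kappa(\ln u)^m$ for each fixed $K\ge K_0$.*

The rest of this section concerns fractional Brownian motion, with $g$ and $\boldsymbol\lambda$ as in Theorem 2.4. Since $g(\boldsymbol t)\ge(a_i+\mu_it_i)^2/(2t_i^{2H})$, the minimum $\gamma$ is attained.

Suppose that (R1) holds. For $\boldsymbol t_I$ near $\boldsymbol t^*_I$, the vector $\boldsymbol\lambda^I=(\Sigma_I^{-1}\boldsymbol b_I,\boldsymbol 0)$ is non-negative, and it satisfies (3.1) at the point $(\boldsymbol t_I,\boldsymbol t^*_{I^c})$. Thus, whatever the remaining times are,
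$$g(\boldsymbol t)\ge g_I(\boldsymbol t_I)=g(\boldsymbol t_I,\boldsymbol t^*_{I^c})\ge\gamma. \tag{3.3}$$
Near $\boldsymbol t^*_I$, the function $g_I$ depends smoothly on $\boldsymbol t_I$ and on the numbers $|t_i-t_j|^{2H}$, $i\sim j$. Differentiating in the latter gives a smooth function $F_0$ such that, as $\boldsymbol t_I\to\boldsymbol t_I^*$,
$$g_I=F_0+\Gamma_{\boldsymbol\lambda^*}+o(\Delta),\qquad\Gamma_{\boldsymbol\lambda}(\boldsymbol t_I)=\tfrac12\sum_{i<j,\ i\sim j}\rho_{ij}\lambda_i\lambda_j|t_i-t_j|^{2H}. \tag{3.4}$$

**Proposition 3.3.** *Let $H\ne1/2$. All $(\boldsymbol a,\boldsymbol\mu)$ in an open set of full measure are regular, with $q=|I|$ if $H>1/2$.*

*Proof.* **Quadratic growth.** The minimum $\gamma$ is a tame function of $z=(\boldsymbol a,\boldsymbol\mu)$, so it is $C^2$ on a tame open set $O$ of full measure. For $\boldsymbol t$ in a compact set, the function $z\mapsto g(\boldsymbol t;z)$ has the uniformly Lipschitz gradient $\phi(\boldsymbol t)=(\boldsymbol\lambda(\boldsymbol t),\boldsymbol\lambda(\boldsymbol t)\boldsymbol t)$. For $z\in O$ and small $h$,
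$$\gamma(z)+h^\top\nabla\gamma(z)-C|h|^2\le\gamma(z+h)\le g(\boldsymbol t;z)+h^\top\phi(\boldsymbol t)+C|h|^2 .$$
Taking for $h$ a small fixed multiple of $\nabla\gamma-\phi(\boldsymbol t)$, we obtain
$$|\phi(\boldsymbol t)-\nabla\gamma|^2\le C\big(g(\boldsymbol t)-\gamma\big).$$
Hence $\boldsymbol\lambda^*=\nabla_{\boldsymbol a}\gamma$ and $\boldsymbol t_I^*$ are the same for all minimizers, and $|\boldsymbol t_I-\boldsymbol t_I^*|^2\le C(g(\boldsymbol t)-\gamma)$. After removing from $O$ the boundaries of finitely many tame sets, we may assume that $I$ and the clusters are locally constant.

**Condition (R1).** For $j\notin I$ the derivative $\partial\gamma/\partial a_j$ vanishes locally. So a slight increase of all these $a_j$ does not change $\gamma$. A minimizer $\boldsymbol t^*$ for the new parameters, together with its optimal vector $\boldsymbol x$ in (2.1), is then optimal for the old parameters. Therefore $\boldsymbol x=\Sigma(\boldsymbol t^*)\boldsymbol\lambda^*$, and (R1) follows.

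**A dimension count.** If $H>1/2$, call each element of $I$ a block. If $H<1/2$, the blocks are the connected components of the graph on $I$ whose edges are the pairs $i\sim j$ with $\rho_{ij}\neq0$. Let $q'\ge q$ be the number of blocks.

In both cases $\Sigma_I$ is differentiable under a common shift of the times in one block $B'$. Since $\boldsymbol t_I^*$ is a local minimizer of $g_I$,
$$\sum_{i\in B'}\lambda_i^*\mu_i=\tfrac12\boldsymbol\lambda_I^{*\top}\,\partial_{B'}\Sigma_I(\boldsymbol t^*)\,\boldsymbol\lambda_I^* .$$
Given $(\boldsymbol\lambda^*_I,\theta^*)$, these are $q'$ independent linear equations for $\boldsymbol\mu_I$, and $\boldsymbol a_I$ is determined by $\boldsymbol\mu_I$ through (3.1). Let $U\subset O$ be any ball on which $I$ and the clusters are constant. By (T1),
$$2|I|\le\dim\boldsymbol\lambda_I^*(U)+q+(|I|-q').$$
It follows that $q'=q$ and $\dim\boldsymbol\lambda^*_I(U)=|I|$. For $H>1/2$ this means $q=|I|$ and $\Delta=0$, which finishes the proof in that case.

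**The case $H<1/2$.** Put $\theta_B=t_{\min B}$. Since $2H<1$, we have $F_0(\boldsymbol t_I)=\hat g(\theta)+o(\Delta)$. Taking $\theta=\theta^*$ in (3.4) and using homogeneity, we see that $\boldsymbol\lambda_I^*$ belongs to the tame set
$$\mathcal P=\{\boldsymbol\lambda\in\mathbb R^I:\Gamma_{\boldsymbol\lambda}\ge0\text{ everywhere}\}.$$
By the dimension count, the parameters with $\boldsymbol\lambda_I^*\in\partial\mathcal P$ form a tame set with empty interior. We remove its closure from $O$.

Suppose now that $\Gamma_{\boldsymbol\lambda^*}(\boldsymbol t_I)=0$. The polynomial $\boldsymbol\lambda\mapsto\Gamma_{\boldsymbol\lambda}(\boldsymbol t_I)$ is harmonic and has a local minimum at $\boldsymbol\lambda^*_I$, so it vanishes identically. The clusters are connected because $q'=q$, and so $\boldsymbol t_I$ is constant on each of them. By homogeneity, $\Gamma_{\boldsymbol\lambda^*}\ge c\Delta$. As $\hat g\ge\gamma$ near $\theta^*$, (3.3) and (3.4) give $g-\gamma\ge c\Delta$ for $\boldsymbol t_I$ near $\boldsymbol t_I^*$. Together with quadratic growth this is (R2). $\square$

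## 4. Proof of Theorem 2.1

### 4.1. Splitting into local contributions

Let $M_i=\max_{T_i}(X_i-b_i)$. By (A3) and [17, Lemma 2.6], this maximum is almost surely attained at a single point $\tau_i$. Put
$$\boldsymbol\Lambda=\Sigma(\boldsymbol\tau)^{-1}\boldsymbol X(\boldsymbol\tau).$$
For $y=(\boldsymbol\ell,\boldsymbol s)$ define a measure on $\mathbb R^{d+n}$ by
$$\nu_{u,y}(\psi)=e^{G(u)}\prod_i\eta_i\cdot\mathbb E\Big\{\psi\big(\boldsymbol\Lambda-\boldsymbol\ell,\ (\eta_i\circ(\tau_i-s_i))_i\big);\ \boldsymbol M>\boldsymbol 0\Big\}.$$
Integrate first in $\boldsymbol s$ and then in $\boldsymbol\ell$. For every measurable $\psi\ge0$ this gives the exact identity
$$\int\nu_{u,y}(\psi)\prod_i\eta_i^{D_i-1}\,dy=e^{G(u)}P(u)\int\psi . \tag{4.1}$$

### 4.2. Upper bounds and local limits

**Lemma 4.1.** *For all $u$ and $y$, $\ \nu_{u,y}([-1,1]^{d+n})\le C\exp(-c\,e_u(y))$.*

For $K\ge1$ let $\mathcal Z_K$ be the tame set of triples $(u,y,\boldsymbol t)$ such that
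$$\boldsymbol t\in W(y),\qquad g_u(\boldsymbol t)-G(u)+|\boldsymbol\ell-\boldsymbol\lambda_u(\boldsymbol t)|^2\le K .$$

**Lemma 4.2.** *There are countably many tame functions $\varphi_j:\mathcal Z_K\to[-\infty,\infty]$ with the following property. Along any sequence in $\mathcal Z_K$ on which every $\varphi_j$ converges in $[-\infty,\infty]$, the measures $\nu_{u,y}$ converge vaguely to a non-zero locally finite measure.*

By a diagonal argument, every sequence in $\mathcal Z_K$ has a subsequence of this kind. Consequently
$$\sup_{e_u(y)\le K}\nu_{u,y}([-L,L]^{d+n})<\infty\ \text{ for all }L,\qquad\inf_{e_u(y)\le K}\nu_{u,y}([-L,L]^{d+n})>0\ \text{ for some }L. \tag{4.2}$$

### 4.3. Asymptotics of $P(u)$

Take $\kappa,m,K_0$ from Lemma 3.2(ii) and put $\Psi(u)=u^\kappa(\ln u)^m$. Apply (4.1) to the indicator of a large cube. The second part of (4.2) gives, for large $u$,
$$e^{G(u)}P(u)\ge cJ(u,K_0)\ge c\Psi(u). \tag{4.3}$$

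Fix a continuous probability density $\chi$ supported in $[-1,1]^{d+n}$, and put $R(u,y)=\nu_{u,y}(\chi)$. By Lemmas 4.1 and 3.2(ii), for integers $K\ge K_0$ and all $u\ge K_0$,
$$\int_{\{e_u>K\}}R\prod_i\eta_i^{D_i-1}\,dy\le C\sum_{k\ge K}e^{-ck}J(u,k+1)\le\varepsilon_K\Psi(u), \tag{4.4}$$
where $\varepsilon_K\to0$ as $K\to\infty$.

We claim that on $\{(u,y):e_u(y)\le K\}$ the function $R$ is a uniform limit of tame functions. Choose $\boldsymbol t$ tamely so that $(u,y,\boldsymbol t)\in\mathcal Z_K$, and regard the $\varphi_j$ as functions of $z=(u,y)$. Given $\varepsilon>0$, there is $N$ such that
$$\max_{j\le N}|\arctan\varphi_j(z)-\arctan\varphi_j(z')|\le1/N\quad\Longrightarrow\quad|R(z)-R(z')|\le\varepsilon .$$
Indeed, otherwise take a violating pair $z_N,z_N'$ for each $N$, pass to a subsequence on which all $\varphi_j(z_N)$ converge, and interlace the two sequences. This contradicts Lemma 4.2.

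Now partition the domain into finitely many tame sets according to the values of $\varphi_1,\dots,\varphi_N$, and replace $R$ on each set by one of its values there. We obtain a bounded tame step function $R'\ge0$ with $|R-R'|\le\varepsilon$, which proves the claim.

Lemma 3.2(i) applies to
$$\int_{\{e_u\le K\}}R'\prod_i\eta_i^{D_i-1}\,dy .$$
This integral is $O(\Psi(u))$, so its ratio to $\Psi(u)$ has a finite limit. By (4.1) and (4.4), that ratio differs from $e^{G(u)}P(u)/\Psi(u)$ by at most $\varepsilon K^C+\varepsilon_K$. Letting $\varepsilon\to0$ and then $K\to\infty$, we conclude that $e^{G(u)}P(u)/\Psi(u)$ has a finite limit. The limit is positive by (4.3).

The last assertion of the theorem follows from Lemma 3.2(i) applied to $J$, with $K$ included in the parameter. $\square$

## 5. Proofs of Theorems 2.3 and 2.4

### 5.1. Proof of Theorem 2.3

By self-similarity, $\pi(u)$ is the probability that $\sup_{t\ge0}X_i(t)/(a_i+\mu_it)>v$ for all $i$. These processes are almost surely bounded, and their variances tend to zero as $t\to0$ and as $t\to\infty$. Choose $\delta>0$ so small that all minimizers of $g$ lie in $(\delta,1/\delta)^d$. By the Borell–TIS inequality [1], after decreasing $\delta$,
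$$\pi(u)=P(u)+O\big(e^{-(\gamma+1)v^2}\big),$$
where $P(u)$ is given by (1.2) with $T_i=[\delta,1/\delta]$ and $b_i(u,t)=v(a_i+\mu_it)$. Here $g_u=v^2g$, $\boldsymbol\lambda_u=v\boldsymbol\lambda$ and $G(u)=\gamma v^2$.

Conditions (A1) and (A2) hold with $|x|_i=|x|^H$. We check (A3). Since $(\rho_{ij})$ is positive definite, $\operatorname{Var}(\sum_iY_i)\ge c\sum_i\operatorname{Var}Y_i$ whenever each $Y_i$ is a linear combination of values of $X_i$. So $\Sigma(\boldsymbol t)$ is non-singular and
$$\operatorname{Var}(X_i(s)\mid\boldsymbol X(\boldsymbol t))\ge c\operatorname{Var}(X_i(s)\mid X_i(t_i)).$$
The last variance is continuous, positive for $s\ne t_i$, and equal to $|s-t_i|^{2H}+O(|s-t_i|^{\min(2,4H)})$. This gives (A3). Theorem 2.1 now applies, with parameter $((\rho_{ij}),\boldsymbol a,\boldsymbol\mu,\delta)$.

For the finite horizon take $T_i=[\delta,1]$ and $b_i=a_iu+\mu_it$. Then $G(u)\le Cu^2$, with $C$ independent of $\delta$. For large $u$, an exceedance in $[0,\delta]$ has probability at most $\exp(-cu^2\delta^{-2H})$, and $g_u(\boldsymbol t)\ge cu^2\delta^{-2H}$ if some $t_i\le\delta$. So the same argument applies for small $\delta$. $\square$

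### 5.2. Proof of Theorem 2.4

In view of Proposition 3.3, it remains to prove the formula for regular parameters. We work with the probability $P(u)$ of Section 5.1.

**Localization.** For $\boldsymbol t_I$ near $\boldsymbol t^*_I$, strong concavity in (2.1) and (3.3) give
$$c|\boldsymbol\lambda(\boldsymbol t)-\boldsymbol\lambda^I(\boldsymbol t)|^2\le g(\boldsymbol t)-g_I(\boldsymbol t_I)\le g(\boldsymbol t)-\gamma .$$
Also $|\boldsymbol\lambda^I(\boldsymbol t)-\boldsymbol\lambda^*|\le C(|\boldsymbol t_I-\boldsymbol t_I^*|+\Delta(\boldsymbol t))$. With (R2) we get $|\boldsymbol\lambda(\boldsymbol t)-\boldsymbol\lambda^*|^2\le C(g(\boldsymbol t)-\gamma)$ on all of $T$.

Let $E_L$ be the event that
$$|\boldsymbol\Lambda-v\boldsymbol\lambda^*|\le L,\qquad|\boldsymbol\tau_I-\boldsymbol t^*_I|\le L/v,\qquad|\tau_i-\tau_j|\le Lv^{-1/H}\ \text{ for }i\sim j .$$
Suppose that $e_u(y)\le K$, $\boldsymbol\tau\in W(y)$ and $|\boldsymbol\Lambda-\boldsymbol\ell|_\infty\le1$. The last bound shows that $\eta_i\asymp v$ for $i\in I$, and then (R2) shows that $E_L$ occurs for some $L=L(K)$. So (4.3), (4.4) and the computation behind (4.1) give
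$$\lim_{L\to\infty}\limsup_{u\to\infty}\frac{\mathbb P\{\boldsymbol M>\boldsymbol 0,\ E_L^c\}}{P(u)}=0. \tag{5.1}$$

Let $k(\sigma)=(1-|\sigma|)^+$, and write $\theta=\theta^*+z/v$. Since $\int k=1$,
$$P(u)=v^{q/H-q}\int_{\mathbb R^q}\mathbb E\Big\{\prod_Bk\big(v^{1/H}(\tau_{\min B}-\theta_B)\big);\ \boldsymbol M>\boldsymbol 0\Big\}\,dz. \tag{5.2}$$

**The local limit.** Fix $z$. Put $t_i=\theta_B$ for $i\in B$, $t_j=t_j^*$ for $j\notin I$, and $y=(v\boldsymbol\lambda(\boldsymbol t),\boldsymbol t)$. Then $g_u(\boldsymbol t)-G(u)\to\frac12z^\top Az$, and $A$ is positive definite by (R2). Further, $\eta_i\sim v\lambda_i^*$ for $i\in I$, and $\eta_j=1$ for $j\notin I$.

The expectation in (5.2) equals $e^{-\gamma v^2}\prod_{i\in I}\eta_i^{-1}\cdot\nu_{u,y}(k_u)$, where
$$k_u=\prod_Bk\big((v/\eta_{\min B})^{1/H}\sigma_{\min B}\big)$$
is a function of the last $d$ coordinates $\boldsymbol\sigma$. It converges uniformly to a function $k_\infty$.

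We evaluate the subsequential limits of $\nu_{u,y}$ by formula (A.4) of the Appendix, in which now $S=I$. By (R1), $m_j(t_j)\to\infty$ for $j\notin I$, so these components impose no constraint in the limit.

For $i\in B$, the processes $\eta_i(X_i(\theta_B+v^{-1/H}\sigma)-X_i(\theta_B))$ converge jointly in law to $(\lambda_i^*X_i(\sigma))_{i\in B}$. Their covariances with $\boldsymbol X(\boldsymbol t)$ are $O(v^{-1}+v^{1-1/H})$. Their covariances with the processes of other clusters are $O(v^{2-2/H})$. So in the limit the clusters are independent, and conditioning on $\boldsymbol X_I(\boldsymbol t)$ has no effect.

For the drift we have, as $h\to0$,
$$v^{-1}m_i(\theta_B+h)=-\tfrac12|h|^{2H}\sum_{j\in B}\rho_{ij}\lambda_j(\boldsymbol t)+c_i(\theta)h+O(h^2),$$
with $c_i$ smooth. If $H>1/2$, then $c_i=-\lambda_i^{-1}\partial g_I/\partial t_i$, which vanishes at $\theta^*$, so that $c_i(\theta)=O(1/v)$. Hence $v^{2-1/H}c_i(\theta)\to0$ both for $H<1/2$ and for $H>1/2$. It follows that $\eta_im_i(\theta_B+v^{-1/H}\sigma)$ converges locally uniformly to the drift of $V_i$. By Lemma 3.1 this drift is a negative multiple of $|\sigma|^{2H}$.

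Integrating in (A.4) over $x_i>-\max V_i$, we find that every subsequential limit $\nu$ satisfies
$$\nu(k_\infty)=\frac{e^{-z^\top Az/2}}{\sqrt{(2\pi)^{|I|}\det\Sigma_I(\boldsymbol t^*)}}\prod_B\mathcal H_B. \tag{5.3}$$

**Conclusion.** Fatou's lemma in (5.2), together with (5.3), gives the asymptotic lower bound in the theorem.

For the upper bound, insert the indicator of $E_L$ in (5.2). It confines both $z$ and the variable of integration of $\nu_{u,y}$ to compact sets. By the first part of (4.2), the normalized integrand is then bounded, and its upper limit is at most (5.3). The reverse Fatou lemma and (5.1) give the matching upper bound.

The same boundedness and (5.1) show that $P(u)=O(v^{q/H-q-|I|}e^{-\gamma v^2})$. By the lower bound, $\prod_B\mathcal H_B<\infty$. Finally, $\sup_\sigma|X_i(\sigma)|/(1+|\sigma|)^{3H/2}$ is arbitrarily small with positive probability. Hence $\mathbb P\{|\sigma_B|<1\}>0$ and $\mathcal H_B>0$. $\square$

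## Appendix A. Proofs of Lemmas 3.1, 3.2, 4.1 and 4.2

We write $\|\cdot\|$ for the $L^2$ norm. For $h$ in the Gaussian space of the fields, put $f_i(p)=\operatorname{Cov}(X_i(p),h)$. The Cameron–Martin formula states that, for measurable $\Phi\ge0$,
$$\mathbb E\,\Phi(X)=\mathbb E\big\{e^{-h-\|h\|^2/2}\,\Phi(X+f)\big\}. \tag{A.1}$$

We also use the following consequence of (A2). For $\boldsymbol t\in T$, $\eta_i\ge1$ and $L\ge1$, let
$$\omega_L=\max_i\ \sup\big\{\eta_i|X_i(p)-X_i(t_i)|:\ p\in T_i,\ \eta_i|p-t_i|_i\le L\big\}.$$
Regressing the increments on $\boldsymbol X(\boldsymbol t)$ gives
$$\omega_L\le\omega_L^\circ+CL|\boldsymbol X(\boldsymbol t)|, \tag{A.2}$$
where $\omega_L^\circ$ is the supremum of the residuals and is independent of $\boldsymbol X(\boldsymbol t)$. By Dudley's bound and the Borell–TIS inequality [1], $\omega^\circ_L/L$ has Gaussian tails, uniformly in $\boldsymbol t$, $\boldsymbol\eta$ and $L$.

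### A.1. Proof of Lemma 3.1

By (3.1), $m_i(t_i)=0$. So let $p\ne t_i$, and put $r=|p-t_i|_i$ and $h=\boldsymbol\lambda^\top\boldsymbol X(\boldsymbol t)$. Define
$$h_1=\big(\Sigma(\boldsymbol t)^{-1}\boldsymbol X(\boldsymbol t)\big)_i,\qquad h_2=\frac{X_i(p)-\mathbb E\{X_i(p)\mid\boldsymbol X(\boldsymbol t)\}}{\operatorname{Var}(X_i(p)\mid\boldsymbol X(\boldsymbol t))}.$$
We have $\|h_1\|\le C$, $\operatorname{Cov}(X_j(t_j),h_1)=\delta_{ij}$ and $\operatorname{Cov}(X_i(p),h_1)\le1+Cr$. The variable $h_2$ is orthogonal to $\boldsymbol X(\boldsymbol t)$, has covariance $1$ with $X_i(p)$, and satisfies $\|h_2\|\le C/r$ by (A3).

For $\alpha>0$ put
$$h'=h-\alpha h_1+\big((\alpha-m_i(p))^++C\alpha r\big)h_2 .$$
Let $\boldsymbol t'$ be $\boldsymbol t$ with $t_i$ replaced by $p$. Then $\operatorname{Cov}(\boldsymbol X(\boldsymbol t'),h')\ge\boldsymbol b(\boldsymbol t')$, and therefore $\frac12\|h'\|^2\ge g(\boldsymbol t')\ge G$. Since $\frac12\|h\|^2=g(\boldsymbol t)\le G+K$ and $\operatorname{Cov}(h,h_1)=\lambda_i$, this yields
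$$\lambda_i\alpha\le K+C_1\alpha^2+C_1r^{-2}\big((\alpha-m_i(p))^+\big)^2 .$$

Take $\alpha=2K/\lambda_i+c_1\lambda_ir^2$, so that $K\le\lambda_i\alpha/2$. As $r$ is bounded, $C_1\alpha\le\lambda_i/4$ if $c_1$ is small and $L_K$ is large. If also $c_1\le1/(16C_1)$, then
$$(\alpha-m_i(p))^+\ge r\sqrt{\lambda_i\alpha/(4C_1)}\ge2c_1\lambda_ir^2 .$$
Hence $m_i(p)\le2K/\lambda_i-c_1\lambda_ir^2$. $\square$

### A.2. Proof of Lemma 3.2

An *exponential polynomial* in $w\in\mathbb R^l$ is a finite sum of terms $Q(w)e^{\beta^\top w}$, with $Q$ a polynomial and $\beta\in\mathbb R^l$. Call a function $\Phi\ge0$ on $\mathbb R^p$ *$\varepsilon$-elementary* if there are $\delta>0$ and a finite partition of $\mathbb R^p$ into tame sets with the following property. On each piece there are positive tame functions $f_1,\dots,f_l$ and an exponential polynomial $E$ such that
$$e^{-\varepsilon}E(w)\le\Phi(z)\le e^{\varepsilon}E(w)\qquad\text{whenever }\ |w_j-\ln f_j(z)|\le\delta\ \text{ for all }j .$$
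A non-negative tame function is $\varepsilon$-elementary for every $\varepsilon$. Finite sums of $\varepsilon$-elementary functions are $\varepsilon$-elementary.

**One integration.** Let $\Phi(z,y)$ be $\varepsilon$-elementary, and bounded with bounded support in $y\in\mathbb R$ for each $z$. We claim that $\int\Phi\,dy$ is $2\varepsilon$-elementary.

If $\Phi$ vanishes at a point of a piece, then $E\equiv0$ and we discard that piece. The other pieces have bounded fibres. Apply (T3) to the $f_j$, decompose into cells, and ignore the cells whose fibres are points. In the variable $x=|y-\vartheta(z)|$, each remaining cell has fibres $a(z)<x<b(z)$ with $0\le a<b<\infty$, and
$$|\ln f_j-\ln c_j(z)-r_j\ln x|\le\delta/4 .$$
Where $a>b/2$, cut the fibre into a fixed number of equal parts on which each $r_j\ln x$ varies by at most $\delta/4$. Translate each part so that it starts at $0$, and absorb $x^{r_j}$ into $c_j$. Thus, with $\delta/2$ in place of $\delta/4$, we may assume that on each cell either $a\equiv0$ or $0<a\le b/2$.

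Let $a',b',c_j'$ be any numbers within a factor $e^{\delta'}$ of $a(z),b(z),c_j(z)$. The increasing affine map $x'\mapsto x$ from $(a',b')$ onto $(a,b)$ satisfies $|\ln x-\ln x'|\le\delta'$. Since $a\le b/2$, its slope lies in $[e^{-\varepsilon},e^\varepsilon]$ when $\delta'$ is small. So for small $\delta'$ the integral of $\Phi$ over the fibre is within a factor $e^{2\varepsilon}$ of
$$\int_{a'}^{b'}E\big((\ln c_j'+r_j\ln x')_j\big)\,dx'.$$
If $a>0$, this is an exponential polynomial in $\ln a'$, $\ln b'$ and the $\ln c'_j$. If $a\equiv0$, the integral is finite for an open set of values of $(c_j')$. The coefficients of the terms $x'^\beta(\ln x')^k$ with $\beta\le-1$ therefore vanish identically, and we get an exponential polynomial in $\ln b'$ and the $\ln c_j'$. Summing over the cells proves the claim.

By iteration, the integrals in the lemma are $\varepsilon$-elementary functions of their parameters for every $\varepsilon>0$.

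**Proof of (i).** All large $u$ lie in one piece, and there $f_j\sim c_ju^{r_j}$ by (T2). So the integral is eventually within a factor $e^\varepsilon$ of a finite linear combination of functions $u^\beta(\ln u)^k$. This combination is zero or asymptotic to its leading term. As $\varepsilon$ is arbitrary, the first assertion follows.

With a further parameter, fix $\varepsilon=1$. By (T3) in the variable $u$, the exponents $r_j$ range over a finite set. So do the pairs $(\beta,k)$.

**Proof of (ii).** The integrand of $J$ is tame. It is supported where $|\boldsymbol\ell|\le\max_T|\boldsymbol\lambda_u|+\sqrt K$ and $\boldsymbol s$ is within a bounded distance of $T$. By (T2), $0<J(u,K)\le(u+K)^C$ for large $u$ and $K$.

Fix $\varepsilon=1$. By cell decomposition and (T2), a region $\Omega=\{K\ge K_0,\ u\ge K^{C_0}\}$ lies in one piece. Apply (T3) in the variable $u$, and then (T2) to $c_j(K)$ and $\vartheta(K)$. After enlarging $K_0$ and $C_0$, each $\ln f_j$ is within $\delta$ of an affine function of $(\ln K,\ln u)$ on $\Omega$. So on $\Omega$ the function $J$ is within a factor $e$ of a finite sum
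$$\sum_{\beta,k}E_{\beta,k}(\ln K)\,u^\beta(\ln u)^k,$$
where the $E_{\beta,k}$ are exponential polynomials.

Let $(\kappa,m)$ be the lexicographically largest pair with $E_{\kappa,m}\not\equiv0$. This gives the upper bound on $\Omega$. For $u<K^{C_0}$ the upper bound follows from $J\le(u+K)^C$. Finally, $E_{\kappa,m}(\ln K)\ne0$ for all large $K$, which gives the order of $J(u,K)$ for fixed $K$. $\square$

### A.3. Proof of Lemma 4.1

If $W(y)$ is empty, the measure of the cube is zero. Otherwise fix $\boldsymbol t\in W(y)=\prod_iW_i$ and apply (A.1) with $h=\boldsymbol\ell^\top\boldsymbol X(\boldsymbol t)$. In this proof $\boldsymbol M$, $\boldsymbol\tau$ and $\boldsymbol\Lambda$ are computed from the shifted fields $X+f$, and $\omega=\omega_2$. We have to bound the weight $e^{-h-\|h\|^2/2}$ on the event
$$\boldsymbol M>\boldsymbol 0,\qquad\boldsymbol\tau\in W(y),\qquad|\boldsymbol\Lambda-\boldsymbol\ell|_\infty\le1 .$$

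On this event $h\ge\boldsymbol\ell^\top\boldsymbol X(\boldsymbol\tau)-d\omega$. For each fixed $\boldsymbol p\in T$, expanding $\|h-\boldsymbol\ell^\top\boldsymbol X(\boldsymbol p)\|^2\ge0$ gives
$$\tfrac12\|h\|^2\ge\boldsymbol\ell^\top\boldsymbol f(\boldsymbol p)-\tfrac12\boldsymbol\ell^\top\Sigma(\boldsymbol p)\boldsymbol\ell .$$
Use this at $\boldsymbol p=\boldsymbol\tau$, and note that $\boldsymbol X(\boldsymbol\tau)+\boldsymbol f(\boldsymbol\tau)=\Sigma(\boldsymbol\tau)\boldsymbol\Lambda=\boldsymbol b(\boldsymbol\tau)+\boldsymbol M$. With $r=|\boldsymbol\ell-\boldsymbol\lambda(\boldsymbol\tau)|$ we obtain
$$\begin{aligned}h+\tfrac12\|h\|^2&\ge\boldsymbol\ell^\top\Sigma(\boldsymbol\tau)\boldsymbol\Lambda-\tfrac12\boldsymbol\ell^\top\Sigma(\boldsymbol\tau)\boldsymbol\ell-d\omega\\&\ge\tfrac12\boldsymbol\Lambda^\top\Sigma(\boldsymbol\tau)\boldsymbol\Lambda-C-d\omega\\&\ge G+c\,e_u(y)+cr^2+\boldsymbol\lambda(\boldsymbol\tau)^\top\boldsymbol M-C-d\omega .\end{aligned}$$
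The last step uses (3.2) and the definition of $e_u$.

Put $\beta_i=\max_{W_i}(f_i-b_i)$, which is deterministic. Since $\tau_i\in W_i$ and $M_i>0$, we have $\eta_iM_i\ge\eta_i|X_i(t_i)+\beta_i|-\omega$. For each $i$, either $\eta_i\le2+2r$ or $\lambda_i(\boldsymbol\tau)\ge\eta_i/2$. In both cases
$$e^{-\lambda_i(\boldsymbol\tau)M_i}\le(2+2r)\eta_i^{-1}+e^{\omega}e^{-\eta_i|X_i(t_i)+\beta_i|/2}.$$
Powers of $r$ are absorbed by $e^{-cr^2}$. So the weight is at most
$$Ce^{-G-c\,e_u(y)}\,e^{C\omega}\prod_i\Big(\eta_i^{-1}+e^{-\eta_i|X_i(t_i)+\beta_i|/2}\Big).$$
By (A.2), the expectation of this bound is at most
$$Ce^{-G-c\,e_u(y)}\int_{\mathbb R^d}e^{-c|\boldsymbol x|^2}\prod_i\Big(\eta_i^{-1}+e^{-\eta_i|x_i+\beta_i|/2}\Big)d\boldsymbol x\le Ce^{-G-c\,e_u(y)}\prod_i\eta_i^{-1}.\qquad\square$$

### A.4. Proof of Lemma 4.2

**Step 1: local coordinates.** Let $(u,y,\boldsymbol t)\in\mathcal Z_K$ and $\boldsymbol\lambda=\boldsymbol\lambda_u(\boldsymbol t)$. Put
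$$x_i=\eta_iX_i(t_i),\qquad\zeta_i=\eta_i\max_{T_i}m_i,\qquad\widetilde T_i=\eta_i\circ(T_i-t_i).$$
By (3.1), $\zeta_i\ge0$. For $\sigma\in\widetilde T_i$ and $p=t_i+\eta_i^{-1}\circ\sigma$ put
$$\xi_i(\sigma)=\eta_i\big(X_i(p)-X_i(t_i)\big),\qquad w_i(\sigma)=\eta_im_i(p)-\zeta_i,$$
and let $w_i=-\infty$ outside $\widetilde T_i$. Then
$$\max w_i=0,\qquad w_i(\sigma)\le C_K-c|\sigma|_i^2 . \tag{A.3}$$
For large $\eta_i$ the bound follows from Lemma 3.1, because $|\eta_i-\lambda_i|\le1+\sqrt K$; in that case also $\zeta_i\le4K$. For bounded $\eta_i$ it holds because $\widetilde T_i$ is bounded.

Let $N_i$ be the maximum of $\xi_i+w_i$, attained at $\sigma_i$. Formula (A.1) with $h=\boldsymbol\lambda^\top\boldsymbol X(\boldsymbol t)$ gives
$$\nu_{u,y}(\psi)=e^{G-g(\boldsymbol t)}\prod_i\eta_i\cdot\mathbb E\Big\{e^{-\sum_i\lambda_ix_i/\eta_i}\,\psi(\Xi);\ \boldsymbol x+\boldsymbol\zeta+\boldsymbol N>\boldsymbol 0\Big\}.$$
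The last $n$ coordinates of $\Xi$ are $\sigma_i+\eta_i\circ(t_i-s_i)$. Its first $d$ coordinates are
$$\boldsymbol\lambda-\boldsymbol\ell+\Sigma(\boldsymbol p)^{-1}\Big(\boldsymbol X(\boldsymbol p)-\operatorname{Cov}\Big(\boldsymbol X(\boldsymbol p),\sum_j\frac{\lambda_j}{\eta_j}\xi_j(\sigma_j)\Big)\Big),\qquad X_i(p_i)=X_i(t_i)+\frac{\xi_i(\sigma_i)}{\eta_i}.$$
Here the covariances, including $\Sigma(\boldsymbol p)$, are computed for fixed $\boldsymbol\sigma$ and then evaluated at the maximizers.

**Step 2: the tame functions.** For each rational $\sigma\in\mathbb R^{n_i}$, choose tamely a point $\Pi_i(\sigma)$ of $\widetilde T_i$ nearest to $\sigma$. The family $(\varphi_j)$ consists of:

* the numbers $g(\boldsymbol t)-G$, $\eta_i$, $\lambda_i/\eta_i$, $\lambda_i-\ell_i$ and $\zeta_i$;
* the coordinates of $\eta_i\circ(t_i-s_i)$ and of all $\Pi_i(\sigma)$;
* the suprema of $w_i$ over all closed boxes with rational vertices;
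* all covariances among the variables $X_i(t_i)$ and $\xi_i(\Pi_i(\sigma))$.

Consider a sequence along which all of them converge. The distance functions of the sets $\widetilde T_i$ converge, so these sets tend to a closed set, in which the limits of the points $\Pi_i(\sigma)$ are dense. By (A2) the covariance functions of $(\boldsymbol X(\boldsymbol t),\xi_1,\dots,\xi_d)$ are locally equicontinuous. Hence they converge along all convergent sequences of arguments.

Define $w_i^\infty(\sigma)$ as the infimum, over rational boxes with $\sigma$ in their interior, of the limits of the suprema of $w_i$. This function is upper semicontinuous and satisfies (A.3). We have $\limsup w_i(\sigma')\le w_i^\infty(\sigma)$ whenever $\sigma'\to\sigma$ along the sequence, and $w_i(\sigma')\to w_i^\infty(\sigma)$ for a suitable choice of $\sigma'\to\sigma$.

**Step 3: convergence of maxima and maximizers.** Let $S=\{i:\eta_i\to\infty\}$. For $i\in S$ we have $\lambda_i/\eta_i\to1$, and $\zeta_i$ stays bounded. Condition on a fixed value of $\boldsymbol x_S$, so that $X_i(t_i)=x_i/\eta_i\to0$ for $i\in S$.

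The conditional means of $\boldsymbol x_{S^c}$ and of the $\xi_i$ tend to zero, and their conditional covariances converge. By (A2), the Hölder norms of the $\xi_i$ of some small order on bounded sets are tight. On each bounded set we may extend the paths beyond $\widetilde T_i$ without increasing these norms. Thus we have locally uniform convergence in law to a continuous centred Gaussian family on the limit sets. Its law does not depend on $\boldsymbol x_S$.

Summing (A.2) over dyadic $L$ shows that $\sup_\sigma|\xi_i(\sigma)|/(1+|\sigma|_i)^{3/2}$ is tight. By (A.3), the maximizers $\sigma_i$ are tight.

The limit of $\xi_i$ has non-degenerate increments. Indeed, let $\sigma\neq\sigma'$ correspond to $p,p'\in T_i$. By (A3), the variance of $\xi_i(\sigma)-\xi_i(\sigma')$ given $X_i(p')$ and $X_j(t_j)$, $j\ne i$, is at least $c|\sigma-\sigma'|_i^2$. This suffices if $i\notin S$. If $i\in S$, then $\|X_i(p')-X_i(t_i)\|\to0$, so conditioning on $X_i(t_i)$ instead of $X_i(p')$ changes the variance by $o(1)$. Moreover, for $i\notin S$ the conditional variance of $x_i+\xi_i(\sigma)=\eta_iX_i(p)$ is at least $c$.

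It follows that in the limit the maximizer $\sigma_i$ is almost surely unique, and that $x_i+N_i$ has no atoms for $i\notin S$. Since $w_i^\infty$ is only semicontinuous, we recall the standard argument (compare [17]).

Let $V$ be the limit of $\xi_i+w_i$, with $x_i$ added if $i\notin S$. Let $f$ be the covariance of its Gaussian part with a fixed element of the Gaussian space. The function $\alpha\mapsto\max(V+\alpha f)$ is convex, and the value of $f$ at any maximizer is a subgradient. So for all but countably many $\alpha$ two things hold: all maximizers give the same value of $f$, and this value is zero if the maximum equals a prescribed number. By Fubini's theorem and the Cameron–Martin theorem, both hold almost surely at $\alpha=0$. By the variance bounds, countably many such $f$ separate points, and for $i\notin S$ they have no common zero. This proves both assertions.

Uniqueness, tightness and the convergence of the $w_i$ imply that $(\boldsymbol x_{S^c},\boldsymbol N,\boldsymbol\sigma,(\xi_i(\sigma_i))_i)$ converges in law. By Step 2, $\Xi$ converges jointly with it. For almost every $\boldsymbol x_S$, the events $x_i+\zeta_i+N_i=0$ have probability zero in the limit.

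**Step 4: passage to the limit.** Let $\psi$ be continuous with compact support. If $\psi(\Xi)\ne0$, then $N_i\le\omega_L$ for some fixed $L$. If moreover $x_i+\zeta_i+N_i>0$ with $i\in S$, then $e^{-\lambda_ix_i/\eta_i}\le Ce^{-|x_i|/2+3\omega_L}$. For $i\notin S$ the multipliers $\lambda_i$ are bounded. By (A.2), the random variable in the expectation of Step 1 is therefore at most
$$C\exp\Big(-\tfrac12\sum_{i\in S}|x_i|+C\omega_L^\circ+C|\boldsymbol X(\boldsymbol t)|\Big)$$
in absolute value.

Let $\phi_S$ be the density of $\boldsymbol X_S(\boldsymbol t)$. The density of $\boldsymbol x_S$ is $\phi_S(\boldsymbol x_S/\boldsymbol\eta_S)\prod_{i\in S}\eta_i^{-1}$. The conditional $L^2$ norm of the last bound, multiplied by $\phi_S(\boldsymbol x_S/\boldsymbol\eta_S)$, is at most $C\exp(-\frac12\sum_{i\in S}|x_i|)$. Uniform integrability and dominated convergence now give
$$\nu_{u,y}(\psi)\to e^{G-g(\boldsymbol t)}\phi_S(\boldsymbol 0)\prod_{i\notin S}\eta_i\int_{\mathbb R^S}\mathbb E\Big\{e^{-\sum_i\lambda_ix_i/\eta_i}\,\psi(\Xi);\ \boldsymbol x+\boldsymbol\zeta+\boldsymbol N>\boldsymbol 0\Big\}\,d\boldsymbol x_S . \tag{A.4}$$
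On the right, each quantity stands for its limit. If $S$ is empty, the integral and the density are omitted.

It remains to show that the limit measure is not zero. For $i\notin S$ choose $\sigma_i'$ with $w_i^\infty(\sigma_i')=0$. Since $\Sigma(\cdot)$ is uniformly positive definite, the limit vector $(x_i+\xi_i(\sigma'_i))_{i\notin S}$ is a non-degenerate Gaussian vector. With positive probability all its entries are positive, and then $x_i+\zeta_i+N_i>0$ for all $i\notin S$. The constraints with $i\in S$ hold for all large $x_i$. So the measure in (A.4) has positive mass. $\square$
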